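\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Lb}{{\rm L}}
\newcommand{\E}{{\rm E}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[When old and new Morrey--Campanato spaces coincide]
{When old and new Morrey--Campanato spaces coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le p<\infty$. Duong, Xiao and Yan attached to a semigroup $e^{-tL}$ a
Morrey space $\Lb_L^{p,\lambda}(\RR^n)$, and identified it with the classical one
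for $p>1$ and $\lambda<n$ under pointwise conditions on the heat kernel. Assuming
only $\Lb^p$ off-diagonal bounds, we give a necessary and sufficient condition for
the two scales to coincide up to and including a given $\lambda$, in the Morrey,
BMO and Lipschitz ranges alike. Under heat kernel upper bounds it follows that
$\BMO_L=\BMO$ if and only if the kernel is conservative and H\"older continuous in
its first variable. For complex elliptic operators in divergence form, $n\ge3$ and
$p=2$, the range in which coincidence always holds is exactly $0<\lambda\le2$. On a
complete non-compact doubling manifold, $\BMO_\triangle=\BMO$ is equivalent to the
Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

The spaces of Morrey \cite{Mo} and Campanato \cite{C} measure regularity by the
growth of integrals over balls. For $1\le p<\infty$ and $0<\lambda<n+p$, a function
$f$ belongs to $\Lb^{p,\lambda}(\RR^n)$ when
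\begin{equation}\label{old}
\sup_B r_B^{-\lambda}\int_B|f-\pi_Bf|^p\,dx<\infty .
\end{equation}
Here $r_B$ is the radius of the ball $B$, and $\pi_Bf$ is $0$ if $\lambda<n$ and the
mean value $f_B$ if $\lambda\ge n$. (Using $f_B$ also for $\lambda<n$ merely adds the
constants to the space.) One obtains the Morrey spaces for $\lambda<n$, BMO for
$\lambda=n$, and the Lipschitz spaces for $\lambda>n$. Following the work of Duong
and Yan on BMO \cite{DY1,DY2}, Duong, Xiao and Yan \cite{DXY} defined a new space
$\Lb_L^{p,\lambda}(\RR^n)$ by
\begin{equation}\label{new}
\sup_B r_B^{-\lambda}\int_B|f-e^{-r_B^mL}f|^p\,dx<\infty ,
\end{equation}
where $m>0$ is the order of the operator $L$.

Several conditions are known to make \eqref{old} and \eqref{new} equivalent, modulo
the functions fixed by the semigroup. By \cite[Proposition 5.6]{DXY}, for
$1<p<\infty$ and $0<\lambda<n$ it is enough that the heat kernel has an upper bound
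of Poisson type, is H\"older continuous in both variables, and has integral one in
both variables. The same conditions suffice for $\lambda=n$ \cite[Section 6]{DY2}.
Song, Tian and Yan \cite{STY} then proved that for $1\le p<\infty$ and $0<\lambda<n$
the pointwise upper bound alone suffices. At $\lambda=n$ it does not, by the examples
of Deng, Duong, Sikora and Yan \cite{DDSY}. On the side of Hardy spaces, Auscher,
McIntosh and Russ \cite{AMR} identified the adapted space with the classical one on
doubling manifolds with a Poincar\'e inequality, and showed that this fails on two
copies of $\RR^n$ glued together. The closest converse we know is due to Auscher
and Egert \cite{AE}. For elliptic systems $-a^{-1}\operatorname{div}d\nabla$ on
$\RR^n$ they show that the adapted Hardy space $\mathbb H^p_L$ is the classical one
exactly for $p$ in an open interval $(p_-(L),p_+(L))$, and they relate $p_-(L)<1$ to
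H\"older estimates of kernels.

Our first aim is a criterion which is both necessary and sufficient, and which
presupposes neither a kernel nor any differential structure. The relevant property
is the decay estimate
\begin{equation}\label{decay}
\inf_{a\in\mathbb C}\Big(r^{-n}\int_{B(x,r)}|e^{-R^mL}f-a|^p\Big)^{1/p}
\le c\Big(\frac rR\Big)^{\beta}\sup_y\Big(R^{-n}\int_{B(y,R)}|f|^p\Big)^{1/p},
\qquad r\le R,
\end{equation}
a semigroup form of the De Giorgi--Morrey estimate (cf.\ \cite{A1}). Suppose that
$e^{-tL}$ and $tLe^{-tL}$ have $\Lb^p$ off-diagonal decay of some order
$\epsilon>0$, in the sense of Section 2.2, and let
$0<\lambda<n+p\min(1,\epsilon,m)$. Theorem \ref{main} contains the following statement.

\smallskip
\noindent
{\it The old and new spaces coincide for every exponent in $(0,\lambda]$ if and only
if \eqref{decay} holds for some $\beta>(\lambda-n)/p$ and, in case $\lambda\ge n$,
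$e^{-tL}1=1$. If $\lambda<mp$, or if the heat kernel has pointwise upper bounds, these
conditions are also equivalent to coincidence at the single exponent $\lambda$.}
\smallskip

\noindent
Coincidence is understood as in Definition \ref{coincide}. The main point is the
necessity, with the strict inequality $\beta>(\lambda-n)/p$. It shows, for instance,
that an equivalence of BMO seminorms forces H\"older continuity.

Our second aim is to apply the criterion. We determine which of the kernel conditions
of \cite{DXY,DY2} are needed at $\lambda=n$ (Theorem \ref{kernel}). We find the sharp
range of $\lambda$ for complex elliptic operators, to which \cite{DXY,STY} do not
apply in general (Proposition \ref{elliptic}). We also show that on a doubling
manifold the Poincar\'e inequality is necessary for $\BMO_\triangle=\BMO$
(Theorem \ref{manifold}).

The paper is arranged as follows.

In Section 2, we fix the setting, a doubling metric measure space, and the assumptions.

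In Section 3, we introduce the spaces and derive the estimates behind the sufficiency.

In Section 4, we prove that an inequality between the two seminorms improves itself
to a larger exponent. This is the key to the necessity.

In Section 5, we establish the criterion and its three applications.

The letter $c$ stands for positive constants which may vary from line to line and do
not depend on the functions, balls and scales under consideration.

\section{Preliminaries}

\subsection{The underlying space}
Let $(X,d)$ be a metric space with a Borel measure $\mu$ such that
$V(x,r)=\mu(B(x,r))$ is finite and positive and, for some $0<\nu\le n$,
\begin{equation}\label{vol}
c^{-1}(R/r)^\nu\le \frac{V(x,R)}{V(x,r)}\le c(R/r)^n,\qquad x\in X,\quad 0<r\le R.
\end{equation}
The main example is $\RR^n$, where $\nu=n$. Fix $1\le p<\infty$ and $m,\epsilon>0$.
For $f\in\Lb^p_{\rm loc}(X)$ put
\[
|f|_B=\Big(\frac1{\mu(B)}\int_B|f|^pd\mu\Big)^{1/p},\qquad
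N_r(f)=\sup_{x\in X}|f|_{B(x,r)},\qquad
T_B(f)=\sum_{j=0}^\infty2^{-j\epsilon}|f|_{2^jB}.
\]

\subsection{Two assumptions}
Let $P_t=e^{-tL}$, $t>0$, be a semigroup of linear operators on $\Lb^p(X)$, and
write $S_r=P_{r^m}$.

\medskip\noindent
{\bf Assumption (a)}: $|S_{r_B}f|_B\le cT_B(f)$ for all balls $B$ and all $f\in\Lb^p(X)$.

\medskip\noindent
{\bf Assumption (b)}: For $0<s\le t=R^m$ and all boundedly supported $f\in\Lb^p(X)$,
\[
N_R(P_tf-P_{t+s}f)\le c\,(s/t)\,N_R(f).
\]

Assumption (a) is in force throughout; (b) is used only where it is mentioned. If
$Q_t=-t\partial_tP_t$ satisfies (a) with some positive exponent, then (b) follows from
$P_t-P_{t+s}=\int_t^{t+s}Q_\tau\,d\tau/\tau$ and Lemma \ref{basic}(i) below. In
particular, Davies--Gaffney estimates for $P_t$ and $Q_t$ give (a) and (b) with
$p=m=2$ and any $\epsilon$.

We say that $L$ has {\it heat kernel bounds} if $P_t$ has a kernel with
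\begin{equation}\label{K}
|p_t(x,y)|\le\frac{c}{V(x,R+d(x,y))}\Big(\frac{R}{R+d(x,y)}\Big)^{\epsilon},
\qquad R=t^{1/m}.
\end{equation}
Splitting $X$ into annuli, one then gets (a) for every $p$, together with
\begin{equation}\label{Linfty}
\|S_Rf\|_{\Lb^\infty}\le cN_R(f).
\end{equation}
On $\RR^n$, the bounds (2.2)--(2.4) of \cite{DXY} imply \eqref{K} and (b).

\subsection{The functions on which the semigroup acts}
Let $\cM$ be the Banach space of all $f$ with $T_B(f)<\infty$. Different balls $B$
give equivalent norms. For $f\in\cM$ the truncations $f\chi_{kB}$ tend to $f$ in
$\cM$, and convergence in $\cM$ implies convergence in $\Lb^p_{\rm loc}$.

\begin{lemma}\label{basic}
{\rm(i)} If $r\le R$, then $N_R(f)\le cN_r(f)$ and $N_r(f)\le c(R/r)^{n/p}N_R(f)$.

{\rm(ii)} If $f$ vanishes outside $B$ and $R\ge r_B/2$, then
$N_R(f)\le c(r_B/R)^{\nu/p}|f|_B$.

{\rm(iii)} The operators $P_t$ are uniformly bounded on $\Lb^p(X)$ and extend to a
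semigroup of bounded operators on $\cM$. For $f\in\cM$,
\begin{equation}\label{Sbound}
T_B(S_{r_B}f)\le cT_B(f),\qquad N_R(S_rf)\le cN_R(f)\quad(r\le R).
\end{equation}
If {\rm(b)} holds, then it holds for all $f\in\cM$.
\end{lemma}

\begin{proof}
Since $V(y,\rho)$ and $V(z,\rho)$ are comparable when $d(y,z)<\rho$, we have, for
$r\le R$ and $\rho>0$,
\begin{align*}
|f|^p_{B(x,R)}&\le\frac{c}{V(x,2R)}\int_{B(x,2R)}|f|^p_{B(y,r)}\,d\mu(y),\\
\frac{1}{V(x,2R)}\int_{B(x,2R)}|f|^p_{B(y,\rho)}\,d\mu(y)&\le c|f|^p_{B(x,2R+\rho)}.
\end{align*}
Indeed, the first inequality, and the second for $\rho\le R$, follow from Fubini's
theorem. For $\rho>R$, the ball $B(y,\rho)$ lies in $B(x,2R+\rho)$ and has comparable
measure.

The first inequality gives the first half of (i). The second half and (ii) follow
directly from \eqref{vol}. The two inequalities, (a) and Minkowski's inequality give
\[
|S_rf|_{B(x,R)}\le c\sum_{j=0}^\infty2^{-j\epsilon}|f|_{B(x,2R+2^jr)},
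\qquad r\le R,\quad f\in\Lb^p(X).
\]
The right side is at most $cN_R(f)$. It is also at most
$cV(x,R)^{-1/p}\|f\|_{\Lb^p}$, and $R\to\infty$ yields the bound on $\Lb^p$. Taking
$R=2^kr_B$ we find
\[
T_B(S_{r_B}f)\le c\sum_{j,k\ge0}2^{-(j+k)\epsilon}|f|_{2^{\max(j,k)+2}B}\le cT_B(f).
\]
All the assertions now extend to $\cM$ by truncation.
\end{proof}

\section{Basic properties}

\subsection{The old and new spaces}
For $\alpha<0$ put $\cC_\alpha=\{0\}$ and $\pi_Bf=0$. For $\alpha\ge0$ let
$\cC_\alpha$ be the space of constants and $\pi_Bf=f_B$. In both cases set
\[
\omega_\alpha(f,r)=\sup_{r_B=r}|f-\pi_Bf|_B .
\]
This seminorm depends on $\alpha$ only through the alternative $\alpha<0$ or
$\alpha\ge0$. We have $|f-\pi_Bf|_B\le2|f-a|_B$ for $a\in\cC_\alpha$, so that
$\omega_\alpha(f,r)\le2N_r(f)$. Comparing the means over successive balls gives
\begin{equation}\label{tele}
|f-\pi_Bf|_{2^jB}\le c\sum_{i=0}^j\omega_\alpha(f,2^ir_B).
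\end{equation}

From now on
\begin{equation}\label{range}
-\nu/p<\alpha<\theta:=\min(1,\epsilon,m),
\end{equation}
and $\sigma$ is a fixed number with $\max(\alpha,0)<\sigma<\theta$. Given an integer
$M\ge1$, we write $D_r=(\cI-S_r)^M$. By \eqref{Sbound},
\begin{equation}\label{Dbound}
|D_{r_B}f|_B\le cT_B(f),\qquad N_r(D_rf)\le cN_r(f).
\end{equation}

\begin{definition}
Put
\[
\|f\|_\alpha=\sup_{r>0}r^{-\alpha}\omega_\alpha(f,r),\qquad
\|f\|_{L,\alpha,M}=\sup_{r>0}r^{-\alpha}N_r(D_rf),\qquad
\|f\|_{L,\alpha}=\|f\|_{L,\alpha,1}.
\]
The old space is $\E^\alpha=\{f\in\Lb^p_{\rm loc}:\|f\|_\alpha<\infty\}$. The new
space is $\E_L^\alpha=\{f\in\cM:\|f\|_{L,\alpha}<\infty\}$. Its seminorm vanishes on
$\cK_L=\{f\in\cM:P_tf=f\text{ for all }t>0\}$.
\end{definition}

On $\RR^n$, with $\alpha=(\lambda-n)/p$, these are the spaces $\Lb^{p,\lambda}$ and
$\Lb_L^{p,\lambda}$ of \eqref{old} and \eqref{new}. For $\alpha=0$ we call them
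$\BMO$ and $\BMO_L$. Seminorms with $M>1$ are the ones used by Hofmann and Mayboroda
\cite{HM} in the absence of kernel bounds.

\begin{definition}\label{coincide}
We say that $\E_L^\alpha$ {\it coincides} with $\E^\alpha$ if

(C1) $\E^\alpha\subseteq\E^\alpha_L$, and $\|\cdot\|_\alpha$ and
$\|\cdot\|_{L,\alpha}$ are equivalent on $\E^\alpha$;

(C2) $\E_L^\alpha=\E^\alpha+\cK_L$;

(C3) $\E_L^\alpha\cap\Lb^p(X)\subseteq\E^\alpha$.
\end{definition}

Conditions (C1) and (C2) say that the inclusion induces an isomorphism of
$\E^\alpha/\cC_\alpha$ onto $\E_L^\alpha/\cK_L$, which is the conclusion in
\cite{DXY,STY}. Condition (C3) adds that a function in $\Lb^p$ needs no correction
from $\cK_L$. Remark \ref{Neumann} explains why it is included.

The next lemma is the analogue of \cite[Proposition 3.3]{DXY}.

\begin{lemma}\label{easy}
We have $\E^\alpha\subseteq\cM$. If every $D_r$ annihilates $\cC_\alpha$, then
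$\|f\|_{L,\alpha,M}\le c\|f\|_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{tele}, $|f-\pi_Bf|_{2^jB}\le c2^{j\sigma}r_B^\alpha\|f\|_\alpha$. Since
$\sigma<\epsilon$, this gives $T_B(f-\pi_Bf)\le cr_B^\alpha\|f\|_\alpha$. Now apply
\eqref{Dbound} to $f-\pi_Bf$.
\end{proof}

\subsection{A regularity condition}

\begin{definition}
Let $\beta\in\RR$. The semigroup satisfies $({\rm R}_\beta)$ if
\[
\omega_\beta(S_Rf,r)\le c(r/R)^\beta N_R(f)
\qquad\text{whenever } 0<r\le R \text{ and } N_R(f)<\infty .
\]
For $\beta>0$, it satisfies $({\rm H}_\beta)$ if for every $f\in\Lb^\infty(X)$ and
$R>0$ the function $S_Rf$ has a representative with
\[
|S_Rf(x)-S_Rf(x')|\le c\big(d(x,x')/R\big)^\beta\|f\|_{\Lb^\infty}.
\]
\end{definition}

On $\RR^n$, $({\rm R}_\beta)$ is equivalent to \eqref{decay}; for $\beta<0$ this uses
\eqref{tele}. We recall Campanato's observation \cite{C}, which is proved by summing
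the differences of means over shrinking balls and using Lebesgue's differentiation
theorem. If $\beta>0$ and $\omega_0(u,s)\le As^\beta$ for $s\le R$, then $u$ has a
continuous representative, and
\begin{equation}\label{camp}
|u(x)-u_{B(x,r)}|\le cAr^\beta,\qquad |u(x)-u(x')|\le cA\,d(x,x')^\beta
\end{equation}
for $r\le R$ and $d(x,x')\le R/2$.

\begin{lemma}\label{Rlemma}
{\rm(i)} $({\rm R}_{-n/p})$ always holds, and $({\rm R}_\beta)$ implies
$({\rm R}_\gamma)$ for $\gamma<\beta$.

{\rm(ii)} For $\beta>0$, $({\rm R}_\beta)$ is equivalent to the conjunction of
\eqref{Linfty} and $({\rm H}_\beta)$.

{\rm(iii)} Under \eqref{K}, $({\rm R}_\beta)$ holds for all $\beta\le0$, and is
equivalent to $({\rm H}_\beta)$ for $\beta>0$.
\end{lemma}

\begin{proof}
(i) The first claim follows from Lemma \ref{basic}. The second is trivial unless
$\gamma<0\le\beta$. In that case $\omega_0(S_Rf,s)\le cN_R(f)$ for all $s$, and
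\eqref{tele} with $R\le 2^jr<2R$ gives $N_r(S_Rf)\le c(1+\log(R/r))N_R(f)$.

(ii) If $({\rm R}_\beta)$ holds, apply \eqref{camp} to $u=S_Rf$. The first inequality
with $r=R$ gives \eqref{Linfty}. The second gives $({\rm H}_\beta)$ for
$d(x,x')\le R/2$, and \eqref{Linfty} covers larger distances. For the converse, write
$P_t=P_{t/2}P_{t/2}$ and use \eqref{Linfty} for the inner factor and
$({\rm H}_\beta)$ for the outer one.

(iii) This follows from \eqref{Linfty} and (ii).
\end{proof}

\subsection{From the new seminorm to the old one}
The dyadic telescoping in the next proof goes back to \cite{DY1,DXY}, and the idea of
removing $\lim_{t\to\infty}P_tf$ is from \cite{STY}. Here the limit exists only in
$\cM$ and only modulo $\cC_\alpha$.

\begin{prop}\label{suff}
Suppose that every $P_t$ fixes the elements of $\cC_\alpha$ and that
$({\rm R}_\beta)$ holds for some $\beta>\alpha$. Then:

{\rm(i)} For each $M\ge1$, $\|f\|_\alpha\le c\|f\|_{L,\alpha,M}$ for all $f\in\Lb^p(X)$.

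{\rm(ii)} Every $f\in\E_L^\alpha$ can be written as $g+h$ with $h\in\cK_L$ and
$\|g\|_\alpha\le c\|f\|_{L,\alpha}$.
\end{prop}

\begin{proof}
By Lemma \ref{Rlemma}(i) we may take $\beta<0$ when $\alpha<0$. Thus
$\omega_\beta=\omega_\alpha$.

(i) Fix $r>0$, and put $r_k=2^{k/m}r$ and $q(z)=((1+z)^M-1)/z$. Since
$S_{r_{k+1}}=S_{r_k}^2$,
\[
D_{r_{k+1}}-D_{r_k}=S_{r_k}q(S_{r_k})D_{r_k}.
\]
Hence $({\rm R}_\beta)$ and \eqref{Sbound} give, for every $J$,
\[
\omega_\alpha(D_{r_J}f,r)\le c\Big(r^\alpha+\sum_{k=0}^{J-1}(r/r_k)^\beta r_k^\alpha\Big)
\|f\|_{L,\alpha,M}\le cr^\alpha\|f\|_{L,\alpha,M}.
\]
Now $f-D_{r_J}f$ is a linear combination, with fixed coefficients, of the functions
$P_{i2^Jr^m}f$, $1\le i\le M$. So it remains to see that
$|S_Rf-\pi_BS_Rf|_B\to0$ as $R\to\infty$, for each ball $B$. If $f$ has bounded
support, this quantity is $O(R^{-\beta-\nu/p})$ by $({\rm R}_\beta)$ and Lemma
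\ref{basic}(ii), and $\beta+\nu/p>0$. The general case follows by density and the
uniform bound on $\Lb^p$.

(ii) We may assume $\|f\|_{L,\alpha}=1$. Let $r^m\le t\le T/2$. Choose $J\ge1$ with
$2^Jt\le T<2^{J+1}t$, and put $t_k=2^kt$ for $k<J$ and $t_J=T$. Then
$t_k\le t_{k+1}-t_k\le3t_k$ and
\[
P_{t_k}f-P_{t_{k+1}}f=P_{t_k}(f-P_{t_{k+1}-t_k}f).
\]
By $({\rm R}_\beta)$ and Lemma \ref{basic}(i),
\begin{equation}\label{cauchy}
\omega_\alpha(P_tf-P_Tf,r)\le c\sum_{k=0}^{J-1}r^\beta t_k^{(\alpha-\beta)/m}
\le cr^\beta t^{(\alpha-\beta)/m}.
\end{equation}

Fix a ball $B_0$ of radius $1$, and put $a_T=\pi_{B_0}(f-P_Tf)$ and
$g_T=f-P_Tf-a_T$. If $2r^m\le T$, then \eqref{cauchy} with $t=r^m$ gives
$\omega_\alpha(g_T,r)\le cr^\alpha$. If $2r^m>T$, then Lemma \ref{basic}(i) gives
$\omega_\alpha(g_T,r)\le cT^{\alpha/m}$. Since $\pi_{B_0}g_T=0$, we infer from
\eqref{tele} that
\[
|g_T|_{2^jB_0}\le c2^{j\sigma},\qquad T\ge2,\quad j\ge0 .
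\]
By \eqref{tele} and \eqref{cauchy}, $g_T$ is Cauchy in each $\Lb^p(2^jB_0)$ as
$T\to\infty$. As $\sigma<\epsilon$, it converges in $\cM$ to some $g$, and
$\|g\|_\alpha\le c$.

Let $h=f-g=\lim_{T\to\infty}(P_Tf+a_T)$. Since $P_t$ is continuous on $\cM$,
\[
P_th-h=\lim_{T\to\infty}(a_T-a_{T+t})=:b(t)\in\cC_\alpha .
\]
The semigroup law gives $b(kt)=kb(t)$ for $k\in\mathbb N$. On the other hand
$h\in\E^\alpha_L$ by Lemma \ref{easy}, so $|b(kt)|\le c(kt)^{\alpha/m}$. Since
$\alpha<m$, we get $b(t)=0$, that is, $h\in\cK_L$.
\end{proof}

\section{A self-improving inequality}

In this section $M\ge1$ is fixed, and we assume that every $D_s$ annihilates
$\cC_\alpha$.

\subsection{A localization with small error}
A single cut-off produces an error as large as the seminorm we wish to estimate. We
therefore average $K$ cut-offs at different scales, in the spirit of the classical
logarithmic cut-off. On any given ball their errors form a summable sequence, so the
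average has error $O(1/K)$.

\begin{lemma}\label{local}
There is a constant $c_1$ with the following property. Let $B=B(x_0,r)$,
$K\in\mathbb N$ and $\rho=2^Kr$. Suppose that $u\in\Lb^p_{\rm loc}(X)$ satisfies
\begin{equation}\label{growth}
\omega_\alpha(u,s)\le As^\alpha\max(1,s/\rho)^{\sigma-\alpha}\qquad\text{for all }s>0 .
\end{equation}
Then there is a boundedly supported $v\in\E^\alpha$ such that $v-\pi_Bv=u-\pi_Bu$ on
$B$ and
\[
\|v\|_{L,\alpha,M}\le\sup_{s\le\rho}s^{-\alpha}N_s(D_su)+\frac{c_1A}{K}.
\]
\end{lemma}

\begin{proof}
If $s\le\rho$ and $s'\ge s$, then $\omega_\alpha(u,s')\le As^\alpha(s'/s)^\sigma$.
Hence \eqref{tele} shows that for every ball $U$,
\begin{equation}\label{g2}
|u-\pi_Uu|_{\kappa U}\le cAr_U^\alpha\kappa^\sigma\qquad\text{if } r_U\le\rho,\ \kappa\ge1 .
\end{equation}
In particular $u\in\cM$. For $1\le k\le K$ put $r_k=2^kr$, $B_k=B(x_0,r_k)$ and
\[
\eta_k=\min\big(1,(2-d(\cdot,x_0)/r_k)_+\big),\qquad
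v_k=\eta_k(u-\pi_{B_k}u),\qquad v=\frac1K\sum_{k=1}^Kv_k .
\]
Then $v$ has bounded support, and on $B$ it differs from $u$ by an element of
$\cC_\alpha$.

\smallskip
{\it Step 1: $\|v_k\|_\alpha\le cA$.} By Lemma \ref{basic}(ii) and \eqref{g2},
\begin{equation}\label{large}
N_s(v_k)\le cAr_k^\alpha(r_k/s)^{\nu/p}\qquad\text{for }s\ge r_k .
\end{equation}
This is at most $cAs^\alpha$ because $\alpha>-\nu/p$. Now let $U=B(y,s)$ meet $2B_k$,
with $s<r_k$. If $\alpha<0$, then $|v_k|_U\le|u|_U\le As^\alpha$. If $\alpha\ge0$,
note that $B_k\subseteq B(y,4r_k)$ and that these balls have comparable measures. So
\eqref{g2} gives $|u_U-u_{B_k}|\le cAs^\alpha(r_k/s)^\sigma$. Moreover,
\[
v_k-\eta_k(y)(u_U-u_{B_k})=\eta_k(u-u_U)+(\eta_k-\eta_k(y))(u_U-u_{B_k}).
\]
Since $|\eta_k-\eta_k(y)|\le s/r_k$ on $U$ and $\sigma<1$, we obtain
$|v_k-\pi_Uv_k|_U\le cAs^\alpha$.

\smallskip
{\it Step 2: the estimate of $D_sv$.} Fix any ball $U=B(y,s)$ and put
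$\ell=s+d(y,x_0)$. We distinguish three kinds of indices $k$.

First, there are at most seven indices with $\ell/8\le r_k\le8\ell$. For these,
Step 1 and Lemma \ref{easy} give $|D_sv_k|_U\le cAs^\alpha$.

Secondly, let $r_k<\ell/8$. If $2^jU$ meets $2B_k$, then $2^js+2r_k>\ell-s$, whence
$2^js>\ell/4>r_k$. By \eqref{Dbound} and \eqref{large},
\[
|D_sv_k|_U\le cAr_k^\alpha\Big(\frac{r_k}\ell\Big)^{\nu/p}\sum_{2^js>\ell/4}2^{-j\epsilon}
\le cA\Big(\frac s\ell\Big)^\epsilon\ell^\alpha\Big(\frac{r_k}\ell\Big)^{\alpha+\nu/p}
\le cAs^\alpha\Big(\frac{r_k}\ell\Big)^{\alpha+\nu/p}.
\]

Thirdly, let $r_k>8\ell$. This can occur only if $s\le\rho$. With
$w_k=(1-\eta_k)(u-\pi_{B_k}u)$ we have $D_sv_k=D_su-D_sw_k$. If $2^js\le r_k/2$, then
$2^jU\subseteq B_k$, where $w_k$ vanishes. Otherwise $2^jU$ lies in
$B(x_0,2^{j+1}s)$ and has comparable measure. So by \eqref{Dbound} and \eqref{g2},
\[
|D_sw_k|_U\le cAr_k^\alpha\sum_{2^js>r_k/2}2^{-j\epsilon}\Big(\frac{2^js}{r_k}\Big)^\sigma
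\le cAr_k^\alpha\Big(\frac s{r_k}\Big)^\epsilon
\le cAs^\alpha\Big(\frac\ell{r_k}\Big)^{\epsilon-\alpha}.
\]

Both $\alpha+\nu/p$ and $\epsilon-\alpha$ are positive. Hence the sum over $k$ of all
the bounds containing $A$ is at most $c_1As^\alpha$, with $c_1$ independent of $K$.
The term $|D_su|_U$ appears at most $K$ times, and only if $s\le\rho$. Dividing by
$K$ completes the proof.
\end{proof}

\subsection{The gain in the exponent}
Consider the a priori inequality
\begin{equation}\label{AP}
\|v\|_\alpha\le c_0\|v\|_{L,\alpha,M}\qquad
\text{for all boundedly supported }v\in\E^\alpha .
\end{equation}
Part (ii) below is reminiscent of Shneiberg's stability theorem \cite{Sh}, but its
proof uses no interpolation.

\begin{prop}\label{improve}
Assume \eqref{AP}. Then:

{\rm(i)} $\|u\|_\alpha\le c_0\|u\|_{L,\alpha,M}$ for all $u\in\E^\alpha$.

{\rm(ii)} There is $\delta_0\in(0,1]$ such that for $\alpha<\beta\le\alpha+\delta_0$,
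$R>0$ and $u\in\E^\alpha$,
\[
\sup_{r\le R}r^{-\beta}\omega_\alpha(u,r)\le
c\Big(\sup_{s\le R}s^{-\beta}N_s(D_su)+R^{-\beta}N_R(u)\Big).
\]
\end{prop}

\begin{proof}
Apply \eqref{AP} to the function $v$ of Lemma \ref{local} and take the supremum over
$x_0$. We find that \eqref{growth}, with $\rho=2^Kr$, implies
\begin{equation}\label{step}
r^{-\alpha}\omega_\alpha(u,r)\le c_0\sup_{s\le\rho}s^{-\alpha}N_s(D_su)+\frac{c_0c_1A}K .
\end{equation}
Taking $A=\|u\|_\alpha$ and letting $K\to\infty$ proves (i).

For (ii), fix an integer $K\ge4c_0c_1$ and put $\delta_0=\min(1/K,\sigma-\alpha)$ and
$\delta=\beta-\alpha$. Let $F$ be the expression in parentheses, which we may assume
finite. For $0<\tau<R$ set
\[
W=\sup_{r\le R}\frac{\omega_\alpha(u,r)}{r^\alpha\max(r,\tau)^\delta}.
\]
This is finite because $u\in\E^\alpha$.

Suppose first that $\rho=2^Kr\le R$. For $s\le R$ we have
\[
\omega_\alpha(u,s)\le W\max(\rho,\tau)^\delta s^\alpha\max(1,s/\rho)^\delta .
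\]
For $s>R$, since $\beta\le\sigma$ and $\sigma>0$,
\[
\omega_\alpha(u,s)\le cN_R(u)\le cFR^\beta\le cF\rho^\beta(s/\rho)^\sigma
=cF\rho^\delta s^\alpha(s/\rho)^{\sigma-\alpha}.
\]
Thus \eqref{growth} holds with $A=(W+cF)\max(\rho,\tau)^\delta$. The supremum in
\eqref{step} is at most $F\rho^\delta$, and
$\max(\rho,\tau)^\delta\le2\max(r,\tau)^\delta$ because $K\delta\le1$. Therefore
\[
\frac{\omega_\alpha(u,r)}{r^\alpha\max(r,\tau)^\delta}
\le2c_0F+\frac{2c_0c_1}K(W+cF)\le\frac W2+cF .
\]
If instead $2^{-K}R<r\le R$, the left side is at most $2r^{-\beta}N_r(u)\le cF$ by
Lemma \ref{basic}(i). Hence $W\le W/2+cF$, so $W\le cF$ with $c$ independent of
$\tau$. Let $\tau\to0$.
\end{proof}

\subsection{Regularity of the semigroup}

\begin{prop}\label{nec}
Assume {\rm(b)}, \eqref{AP}, and $({\rm R}_\gamma)$ for some $\gamma<0$ with
$\gamma+Mm>\alpha$. Assume also one of the following:

{\rm(1)} every $u\in\Lb^p(X)$ with $\|u\|_{L,\alpha,M}<\infty$ belongs to $\E^\alpha$;

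{\rm(2)} $\alpha=0$ and \eqref{K} holds.

\noindent Then $({\rm R}_\beta)$ holds for some $\beta>\alpha$.
\end{prop}

\begin{proof}
Let $f\in\Lb^p(X)$ have bounded support, and put $u=S_Rf$ and $t=R^m/(M+1)$. Then
\[
D_su=P_t(P_t-P_{t+s^m})^Mf .
\]
For $s^m\le t$, one application of $({\rm R}_\gamma)$ and $M$ applications of (b) give
\begin{equation}\label{time}
N_s(D_su)\le c(s/R)^{\gamma+Mm}N_R(f).
\end{equation}
By Lemma \ref{basic} and \eqref{Dbound}, this also holds for $t^{1/m}\le s\le R$. For
$s\ge R$ we have $N_s(D_su)\le cN_s(f)$, which is bounded and is $O(s^{-\nu/p})$ as
$s\to\infty$. Hence $\|u\|_{L,\alpha,M}<\infty$, and $u\in\E^\alpha$ in case (1). In
case (2), $u$ is bounded by \eqref{Linfty}, so again $u\in\E^\alpha$.

Choose $\beta>\alpha$ with $\beta\le\min(\alpha+\delta_0,\gamma+Mm)$, and with
$\beta<0$ if $\alpha<0$. Proposition \ref{improve}(ii), \eqref{time} and
\eqref{Sbound} give
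\[
\omega_\beta(S_Rf,r)\le c(r/R)^\beta N_R(f),\qquad r\le R,
\]
with $c$ independent of $f$ and $R$. Truncation extends this to all $f$ with
$N_R(f)<\infty$.
\end{proof}

\section{A necessary and sufficient condition for coincidence}

\subsection{The criterion}
We can now prove the main result.

\begin{theorem}\label{main}
Let $1\le p<\infty$, assume {\rm(a)} and {\rm(b)}, and let
$-\nu/p<\alpha<\min(1,\epsilon,m)$. Let $M$ be any integer with $Mm>\alpha+n/p$.
Consider the following conditions.

{\rm(i)} $({\rm R}_\beta)$ holds for some $\beta>\alpha$; and if $\alpha\ge0$, then
$P_t1=1$ for all $t>0$.

{\rm(ii)} $c^{-1}\|f\|_\alpha\le\|f\|_{L,\alpha,M}\le c\|f\|_\alpha$ for all
$f\in\Lb^p(X)+\cC_\alpha$, infinite values being allowed.

{\rm(iii)} $\E_L^{\alpha'}$ coincides with $\E^{\alpha'}$ for every
$\alpha'\in(-\nu/p,\alpha]$.

{\rm(iv)} $\E_L^\alpha$ coincides with $\E^\alpha$.

\noindent
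Then {\rm(i)}$\Leftrightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}.
If $\nu=n$, in particular on $\RR^n$, then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are
equivalent. If \eqref{K} holds, or if $\alpha+n/p<m$, then all four conditions are
equivalent. The implications starting from {\rm(i)} do not require {\rm(b)}.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Combine Lemma \ref{easy} and Proposition \ref{suff}(i).

(i)$\Rightarrow$(iii). Condition (i) persists when $\alpha$ decreases, so it is enough
to treat $\alpha'=\alpha$. We use the preceding results with $M=1$. Proposition
\ref{suff}(i) gives (C3) and \eqref{AP}. Then Lemma \ref{easy} and Proposition
\ref{improve}(i) give (C1), and Proposition \ref{suff}(ii) gives (C2). So far (b) has
not been used, and (iii)$\Rightarrow$(iv) is trivial.

(ii)$\Rightarrow$(i). By (ii), every $D_s$ annihilates $\cC_\alpha$, and both
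\eqref{AP} and condition (1) of Proposition \ref{nec} hold. That proposition, with
$\gamma=-n/p$, gives $({\rm R}_\beta)$ for some $\beta>\alpha$. Now let $\alpha\ge0$.
Since $(\cI-P_t)^M1=0$,
\[
P_{kt}1=\sum_{j=0}^{M-1}\binom kj(P_t-\cI)^j1
\]
is a polynomial in $k$ whose value at $k=0$ is $1$. By Lemma \ref{Rlemma}(ii) it is
bounded in $\Lb^\infty$, uniformly in $k\in\mathbb N$. Hence it is constant, and
$P_t1=1$.

For the remaining implications we record what Proposition \ref{nec} says for $M=1$.
If $\E_L^{\alpha'}$ coincides with $\E^{\alpha'}$, then (C1) shows that $P_t$ fixes
$\cC_{\alpha'}$ and that \eqref{AP} holds at $\alpha'$, while (C3) is condition (1).
Thus coincidence at $\alpha'$ has the consequence
\begin{equation}\label{boot}
({\rm R}_\gamma)\text{ for some }\gamma\in(\alpha'-m,0)
\quad\Longrightarrow\quad({\rm R}_\beta)\text{ for some }\beta>\alpha' .
\end{equation}

(iv)$\Rightarrow$(i) under the additional hypotheses. Use \eqref{boot} with
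$\alpha'=\alpha$. If $\alpha+n/p<m$, take $\gamma=-n/p$. Under \eqref{K}, any
$\gamma\in(\alpha-m,0)$ will do, by Lemma \ref{Rlemma}(iii).

(iii)$\Rightarrow$(i) when $\nu=n$. Put
\[
\beta_L=\sup\{\beta:({\rm R}_\beta)\text{ holds}\}\ge-n/p .
\]
By Lemma \ref{Rlemma}(i), $({\rm R}_\gamma)$ holds for all $\gamma<\beta_L$. Suppose
that $\beta_L\le\alpha$. If $\beta_L\ge0$, take $\alpha'=\alpha$ and any
$\gamma\in(\alpha-m,0)$. If $\beta_L<0$, take $\alpha'=\min(\alpha,\beta_L+m/2)$ and
$\gamma=\beta_L-m/4$. In both cases $\alpha'\in(-n/p,\alpha]$, and \eqref{boot} yields
$({\rm R}_\beta)$ for some $\beta>\alpha'\ge\beta_L$. This is impossible, so
$\beta_L>\alpha$.
\end{proof}

\begin{remark}
On $\RR^n$ the condition $\alpha+n/p<m$ reads $\lambda<mp$. If $P_t1=1$, the theorem
shows that, within the range \eqref{range}, the spaces coincide for all
$\lambda<n+p\beta_L$ and do not coincide for $\lambda=n+p\beta_L$. When there are no
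kernel bounds and $\lambda\ge mp$, we do not know whether (iv) alone implies (i) in
general.
\end{remark}

\subsection{Operators with heat kernel bounds}
Under \eqref{K}, Theorem \ref{main} and Lemma \ref{Rlemma}(iii) give coincidence for
all $-\nu/p<\alpha<0$. On $\RR^n$ this is the case treated in \cite{DXY,STY}. The next
theorem settles the rest of the range \eqref{range}.

\begin{theorem}\label{kernel}
Let $1\le p<\infty$ and $0\le\alpha<\min(1,\epsilon,m)$, and assume \eqref{K} and {\rm(b)}.

{\rm(i)} $\E_L^\alpha$ coincides with $\E^\alpha$ if and only if $P_t1=1$ for all $t>0$
and $({\rm H}_\beta)$ holds for some $\beta>\alpha$.

{\rm(ii)} For $\alpha=0$, condition {\rm(C1)} alone implies coincidence.

{\rm(iii)} On $\RR^n$, $\BMO_L$ coincides with $\BMO$ if and only if
$\int p_t(x,y)\,dy=1$ almost everywhere and there are $\gamma,\eta>0$ such that, after
a change of $p_t$ on a null set,
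\begin{equation}\label{holder}
|p_t(x+h,y)-p_t(x,y)|\le c|h|^\gamma\frac{t^{\eta/m}}{(t^{1/m}+|x-y|)^{n+\eta+\gamma}}
\end{equation}
whenever $t>0$ and $2|h|\le t^{1/m}+|x-y|$.
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{main} and Lemma \ref{Rlemma}(iii).

If (C1) holds with $\alpha=0$, then $P_t1=1$, and Proposition \ref{nec} applies in
case (2) with $M=1$ and $\gamma=-m/2$. So $({\rm R}_\beta)$ holds for some $\beta>0$,
and Theorem \ref{main} gives (ii).

For (iii), put $R=t^{1/m}$. Integrating \eqref{holder} in $y$ gives $({\rm H}_\gamma)$
for $2|h|\le R$, and \eqref{K} covers larger $h$. Conversely, assume $({\rm H}_\beta)$.
For almost every $y$ we have $p_t(\cdot,y)=P_{t/2}(p_{t/2}(\cdot,y))$ and
$\|p_{t/2}(\cdot,y)\|_{\Lb^\infty}\le cR^{-n}$. Choose the continuous representative
in $x$. Then the left side of \eqref{holder} is at most $cR^{-n}(|h|/R)^\beta$. By
\eqref{K} it is also at most $cR^{-n}(1+|x-y|/R)^{-n-\epsilon}$. The geometric mean of
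these bounds, with weights $\kappa$ and $1-\kappa$, is \eqref{holder} with
$\gamma=\kappa\beta$ and $\eta=\epsilon-\kappa(n+\epsilon+\beta)$. This is positive for
small $\kappa>0$.
\end{proof}

Thus, among the conditions of \cite[Section 5.4]{DXY}, the identity $P_t1=1$ and the
H\"older estimate in $x$ are exactly what is needed at $\lambda=n$. By (ii), this is so
whether or not (C3) is made part of the definition of coincidence.

\begin{remark}\label{Neumann}
For $\alpha>0$, condition (C3) cannot be omitted. On $\RR$, let $L$ be the direct sum
of the Neumann Laplacians of the two half-lines (cf.\ \cite{DDSY}), and let
$0<\alpha<1\le\epsilon$. If $f_\pm$ are the even extensions of the restrictions of $f$
to the half-lines, then $\|f\|_{L,\alpha}$ is comparable to
$\|f_+\|_{\triangle,\alpha}+\|f_-\|_{\triangle,\alpha}$. Theorem \ref{kernel} applies to
$\triangle=-d^2/dx^2$, and $\cK_\triangle$ consists of affine functions. Taking even
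parts, we see that $\|f\|_{L,\alpha}$ is comparable to $\|f_+\|_\alpha+\|f_-\|_\alpha$.
Hence $\E_L^\alpha=\E^\alpha+\mathbb C\operatorname{sgn}$, and (C1) and (C2) hold. But
$P_t\operatorname{sgn}=\operatorname{sgn}$ is discontinuous.
\end{remark}

\subsection{Elliptic operators with complex coefficients}
Let $n\ge3$ and $L=-\operatorname{div}(A\nabla)$ on $\RR^n$, where $A$ is a bounded
measurable complex matrix with
$\operatorname{Re}(A\xi\cdot\bar\xi)\ge c^{-1}|\xi|^2$. Take $m=2$ and $\epsilon\ge1$.
The bound \eqref{K} may fail for such operators. We use the following facts from
\cite{A2,HMM}. There are exponents $1\le p_-<2n/(n+2)$ and $2n/(n-2)<p_+\le\infty$,
depending on $L$, such that
\begin{equation}\label{offd}
\|P_tf\|_{\Lb^q(F)}\le ct^{\frac n2(\frac1q-\frac1p)}e^{-d(E,F)^2/ct}\|f\|_{\Lb^p}
\end{equation}
for $p_-<p\le q<p_+$, closed sets $E,F$, and $f$ supported in $E$. For $p=q=2$ the same
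bound holds for $\sqrt t\,\nabla P_t$. The adjoint $L^*$ belongs to the same class.

\begin{prop}\label{elliptic}
{\rm(i)} If $p_-<p<p_+$ and $0<\lambda<n(1-p/p_+)$, then $\Lb_L^{p,\lambda}(\RR^n)$
coincides with $\Lb^{p,\lambda}(\RR^n)$. In particular, this holds for every $A$ when
$p=2$ and $0<\lambda\le2$.

{\rm(ii)} For $p=2$ and each $\lambda\in(2,n+2)$ there is a matrix $A$ for which
{\rm(C1)} fails.
\end{prop}

\begin{proof}
(i) Choose $q\in(p,p_+)$ with $\alpha=(\lambda-n)/p<-n/q$. Summing \eqref{offd} over
annuli gives
\[
\Big(\frac1{|B|}\int_B|S_{r_B}f|^q\,dx\Big)^{1/q}\le cT_B(f).
\]
By H\"older's inequality this implies (a) and $({\rm R}_{-n/q})$. Apply Theorem
\ref{main}. For the last assertion note that $n(1-2/p_+)>2$.

(ii) We use an example of Frehse's type \cite{F}; see also \cite{HMM}. Put
\[
\alpha=\frac{\lambda-n}2,\qquad\zeta=\alpha+i,\qquad
z=\frac{\zeta(\zeta+n-2)}{n-1},\qquad h(x)=|x|^{\zeta-1}x_1 .
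\]
Since $\operatorname{Im}z=(\lambda-2)/(n-1)>0$, the principal roots $z^{\pm1/2}$ have
positive real parts. Let $\Pi(x)$ be the orthogonal projection onto the direction of
$x$. Then $A=z^{-1/2}\Pi+z^{1/2}(I-\Pi)$ is elliptic, and in polar coordinates
\[
\operatorname{div}(A\nabla h)=\big(z^{-1/2}\zeta(\zeta+n-2)-z^{1/2}(n-1)\big)|x|^{-2}h=0,
\qquad x\ne0 .
\]
The bounds $|h|\le|x|^\alpha$ and $|\nabla h|\le c|x|^{\alpha-1}$ show that
$h\in\E^\alpha$ and, since $\lambda>2$, that $h\in W^{1,2}_{\rm loc}$. A point has zero
capacity, so $h$ is a weak solution on all of $\RR^n$.

Let $\eta_k(x)=\eta(x/k)$, where $\eta\in C_c^\infty$ is real and equals $1$ on the unit
ball. For $\phi\in C_c^\infty$ put $\psi_s=P_s^*\phi$. Testing the equation for $h$ with
$\eta_k\psi_s$, we get
\begin{align*}
\langle\eta_kh-P_t(\eta_kh),\phi\rangle
&=\int_0^t\langle A\nabla(\eta_kh),\nabla\psi_s\rangle\,ds\\
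&=\int_0^t\big(\langle hA\nabla\eta_k,\nabla\psi_s\rangle
-\langle A\nabla h,\psi_s\nabla\eta_k\rangle\big)\,ds .
\end{align*}
The last two pairings involve only the region $k\le|x|\le ck$. There the $\Lb^2$ norms
of $h$ and $\nabla h$ grow at most polynomially in $k$, while those of $\psi_s$ and
$\sqrt s\,\nabla\psi_s$ are $O(e^{-k^2/cs})$. Letting $k\to\infty$ gives $P_th=h$. Thus
$\|h\|_{L,\alpha}=0<\|h\|_\alpha<\infty$.
\end{proof}

\subsection{The Poincar\'e inequality on manifolds}
Let $X$ be a complete, connected, non-compact Riemannian manifold with
$V(x,2r)\le cV(x,r)$. It is standard that \eqref{vol} then holds. Let
$L=\triangle\ge0$ be the Laplace--Beltrami operator, and take $p=m=2$. The
Davies--Gaffney estimates for $P_t$ and $t\triangle P_t$ (see \cite{HLMMY}) give (a) and
(b), and polynomial volume growth gives $P_t1=1$ (see \cite{G2}). No pointwise bound for
the heat kernel is assumed.

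We shall use two known theorems. The first is due to Grigor'yan \cite{G1}. Let
$\lambda_1(\Omega)$ denote the first Dirichlet eigenvalue of $\Omega$. If, for some $a>0$,
\begin{equation}\label{FK}
\lambda_1(\Omega)\ge c^{-1}r_B^{-2}\big(\mu(B)/\mu(\Omega)\big)^{a}
\end{equation}
for all balls $B$ and all non-empty open sets $\Omega\subseteq B$, then
\begin{equation}\label{UE}
p_t(x,y)\le cV(x,\sqrt t)^{-1}e^{-d(x,y)^2/ct}.
\end{equation}
The second is due to Grigor'yan and Saloff-Coste; see \cite[Chapter 5]{SC}. Under
doubling, the Poincar\'e inequality
\begin{equation}\label{PI}
\int_B|f-f_B|^2d\mu\le cr_B^2\int_B|\nabla f|^2d\mu
\qquad\text{for all balls $B$ and }f\in C^\infty(X)
\end{equation}
is equivalent to \eqref{UE} together with a Gaussian lower bound of the same form, and it
implies $({\rm H}_\beta)$ for some $\beta>0$.

\begin{theorem}\label{manifold}
On such a manifold the following conditions are equivalent.

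{\rm(i)} $\|v\|_{\BMO}\le c\|v\|_{\BMO_\triangle}$ for all compactly supported $v\in\BMO$.

{\rm(ii)} $\BMO_\triangle$ coincides with $\BMO$.

{\rm(iii)} The Poincar\'e inequality \eqref{PI} holds.
\end{theorem}

\begin{proof}
Since \eqref{UE} implies \eqref{K}, Theorem \ref{kernel} gives (iii)$\Rightarrow$(ii).
Clearly (ii)$\Rightarrow$(i). Assume (i), which is \eqref{AP} with $\alpha=0$ and $M=1$.

We first prove \eqref{FK}. Let $\varphi\ge0$ be a first Dirichlet eigenfunction of
$\Omega\subseteq B$, extended by zero, and put $R=\lambda_1(\Omega)^{-1/2}$. Since $P_t$
dominates the Dirichlet semigroup, $P_t\varphi\ge e^{-t/R^2}\varphi$. As $P_t\varphi$ is
continuous and $\overline\Omega$ is compact, $\varphi$ is bounded, and we normalize it by
$\|\varphi\|_{\Lb^\infty}=1$. The function
\[
u=R^{-2}\int_0^{R^2}P_t\varphi\,dt
\]
satisfies $(1-e^{-1})\varphi\le u\le1$ and $\int u\,d\mu\le\mu(\Omega)$. Moreover,
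\[
u-S_su=R^{-2}\Big(\int_0^{s^2}-\int_{R^2}^{R^2+s^2}\Big)P_t\varphi\,dt ,
\]
so that $N_s(u-S_su)\le2(s/R)^2$. Proposition \ref{improve}(ii) yields
$\omega_0(u,r)\le c(r/R)^{\delta_0}$ for $r\le R$.

By \eqref{camp}, $u$ is continuous and $|u(x)-u_{B(x,r)}|\le1/4$ for $r=\kappa R$, where
$\kappa\in(0,1)$ does not depend on $\Omega$ or $B$. Choose $x\in\Omega$ with
$u(x)\ge1/2$. Then
\[
V(x,r)\le4\int u\,d\mu\le4\mu(\Omega)\le4\mu(B).
\]
Since $\mu(B)$ is comparable to $V(x,r_B)$, the lower bound in \eqref{vol} forces
$r\le cr_B$. The upper bound then gives
\[
\mu(B)\le c(r_B/r)^nV(x,r)\le c\big(r_B^2\lambda_1(\Omega)\big)^{n/2}\mu(\Omega).
\]
This is \eqref{FK} with $a=2/n$. Hence \eqref{UE} and \eqref{K} hold. Proposition
\ref{nec} in case (2), with $\gamma=-1$, and Lemma \ref{Rlemma} now give
$({\rm H}_\beta)$ for some $\beta>0$.

The passage to the lower bound is standard (cf.\ \cite{Co}). By \eqref{UE} and $P_t1=1$,
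at least half of the mass of $p_{t/2}(x,\cdot)$ lies in $B(x,c\sqrt t)$. So by the
Cauchy--Schwarz inequality,
\[
p_t(x,x)=\|p_{t/2}(x,\cdot)\|_{\Lb^2}^2\ge c^{-1}V(x,\sqrt t)^{-1}.
\]
Applying $({\rm H}_\beta)$ to $p_{t/2}(\cdot,x)$ gives
\[
|p_t(y,x)-p_t(x,x)|\le c\big(d(x,y)/\sqrt t\big)^\beta V(x,\sqrt t)^{-1}.
\]
Thus $p_t(x,y)\ge c^{-1}V(x,\sqrt t)^{-1}$ when $d(x,y)/\sqrt t$ is less than a small
constant. Chaining this estimate along a geodesic gives the Gaussian lower bound, and
\eqref{PI} follows.
\end{proof}

\end{document}
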